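\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\Omega_T}
\newcommand{\pt}{\partial_t}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\title[Several cell populations with different mobilities]{Global existence theorem for any number of cell populations with different mobilities in several space dimensions}
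\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $N$ cell populations which move down the gradient of a common pressure, each with its own mobility. The diffusion matrix has rank one, and the total density satisfies no closed equation. For every $N$, every space dimension $d\ge2$ and all bounded measurable initial densities bounded away from zero, we prove that a global weak solution exists. Unless the initial total density is constant, there are uncountably many. We first solve a relaxed system with a flux-limited diffusion and prove that its solution is partially regular. The relaxation is then removed by convex integration.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=\R^d/\mathbb{Z}^d$, and fix $T>0$ and an integer $N\ge2$. We study the problem
\begin{align}
\pt u_i-\mu_i\mdiv\left(u_i\nabla p(w)\right)&=0\quad\mbox{in $\ot\equiv(0,T)\times\Omega$},\label{eq}\\
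u_i(0,\cdot)&=u_i^{(0)}\quad\mbox{on $\Omega$},\label{ic}
\end{align}
where $i=1,\dots,N$ and $w=u_1+\dots+u_N$. Our hypotheses are:
\begin{enumerate}
\item[(H1)] $d\ge2$, and $\mu_1,\dots,\mu_N$ are positive and not all equal;
\item[(H2)] $p\in C^\infty(0,\infty)$ and $p'>0$, for example $p(w)=w^\gamma$ with $\gamma>0$;
\item[(H3)] each $u_i^{(0)}$ lies in $L^\infty(\Omega)$ and has a positive essential infimum.
\end{enumerate}
Here $u_i$ is the density of the $i$-th population and $\mu_i$ is its mobility. The velocities are given by Darcy's law with the common pressure $p(w)$. The system goes back to \cite{BT,BGHP}, and it is the mechanical part of the tissue growth models in \cite{LLP,GPS,PX}. We write $w^{(0)}=\sum_iu_i^{(0)}$, and $w_-$, $w_+$ for its essential infimum and supremum.

\begin{definition}
We call $u=(u_1,\dots,u_N)$ a weak solution of \eqref{eq}--\eqref{ic} if:
\begin{enumerate}
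\item[(D1)] $u_i\ge0$, $w_-\le w\le w_+$, and $w\in L^2(0,T;W^{1,2}(\Omega))$;
\item[(D2)] for every $i$ and every smooth $\varphi$ with $\varphi(T,\cdot)=0$,
\[
-\int_{\ot}u_i\pt\varphi+\mu_i\int_{\ot}u_i\nabla p(w)\cdot\nabla\varphi=\int_\Omega u_i^{(0)}\varphi(0,\cdot).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Under (H1)--(H3), problem \eqref{eq}--\eqref{ic} has a weak solution. It can be chosen so that only one of the densities is nonzero at almost every point where $\nabla w\neq0$. If $w^{(0)}$ is not constant, there are uncountably many weak solutions with this property.
\end{theorem}

To see the difficulty, note that smooth positive solutions satisfy
\begin{equation}\label{boltz}
\frac{d}{dt}\int_\Omega\sum_i\frac{u_i\ln u_i}{\mu_i}\,dx+\int_\Omega p'(w)|\nabla w|^2dx=0 .
\end{equation}
This controls $\nabla w$ but none of the $\nabla u_i$. In an approximation scheme, both factors of $u_i\nabla p(w)$ may therefore converge only weakly. When the mobilities coincide, $w$ solves a porous medium equation. Gwiazda, Perthame and \'Swierczewska-Gwiazda \cite{GPS} and Price and Xu \cite{PX} used this to obtain compactness of the pressure gradient, and \cite{PX} poses the case of different mobilities as an open problem. In that case the coefficient $\sum_i\mu_iu_i$ in the equation for $w$ may itself oscillate.

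For different mobilities and a linear pressure, Druet, Hopf and J\"ungel \cite{DHJ} constructed local classical solutions, and Hopf and J\"ungel \cite{HJ} constructed global measure-valued ones. Elbar \cite{El} obtained global weak solutions for $d=1$ and $N=2$ by compensated compactness, leaving open both higher dimensions and more species. Skrzeczkowski \cite{Sk} treated two species with independent drifts in one dimension, and \cite{CJSY,EP} concern non-uniqueness in the presence of drifts. Theorem \ref{main} removes the restrictions on $d$ and on $N$ together, with no smallness, smoothness or condition on the ratios of the mobilities.

We do not prove compactness of the pressure gradient. We use convex integration in the form developed in \cite{MS,Ki,DS}. It was applied to porous media flow in \cite{CFG,Sz}, and by Mengual \cite{Me} to two incompressible fluids with different viscosities, which is the closest precedent for our laminates. The method needs a subsolution which is strict on an open set. Here the room available for perturbations is proportional to $|\nabla w|$. For large rough data nothing prevents $\nabla w$ from vanishing on a dense set, and overcoming this is our main task.

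We let all species move with a common velocity, up to a small correction, and spend part of the available room on a flux-limited diffusion (compare \cite{Ro}) of strength $|\nabla w|$. We then show that this degenerate diffusion destroys every small region of foreign composition near almost every point where $\nabla w\ne0$. The proof combines De Giorgi's iteration with an improvement of flatness in the manner of \cite{Ca}.

The theorem has limitations. Unlike \cite{PX}, we have no reaction terms and do not allow the initial densities to vanish. Also, we do not claim that our solutions satisfy an inequality corresponding to \eqref{boltz}, or that they are vanishing viscosity limits for \eqref{eq}.

Section 2 constructs the approximate solutions. Section 3 contains the partial regularity theory, and Section 4 the proof of Theorem \ref{main}.

\section{The approximate problems}

For $a\in\R^N$ put $\sigma(a)=\sum_ia_i/\mu_i$. For a matrix $F$ with rows $F_1,\dots,F_N\in\R^d$ put $\sigma(F)=\sum_iF_i/\mu_i$. Let $\R^N_0=\{a:\sum_ia_i=0\}$. By (H1), $\sigma$ does not vanish identically on $\R_0^N$. We fix a basis $b_1,\dots,b_{N-1}$ of $\R^N_0$ with $\sigma(b_k)<0$, and set $\beta=\sum_kb_k$.

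Let $\Phi\in C^\infty(\R)$ satisfy $\Phi'(w)=wp'(w)$ on $[w_-,w_+]$, with $\Phi'$ positive everywhere and constant outside a compact set. If $u$ is a weak solution and $F_i=\mu_iu_i\nabla p(w)$, then
\begin{equation}\label{lin}
\pt u=\mdiv F,\qquad \sigma(F)=\nabla\Phi(w),\qquad u(0,\cdot)=u^{(0)}.
\end{equation}
We shall first solve \eqref{lin} with a different flux.

We write $Q_\rho(y)=(t-\rho^2,t+\rho^2)\times B_\rho(x)$ for $y=(t,x)$, and $Q_\rho=Q_\rho(0)$. Two classical estimates will be needed.

\begin{lemma}\label{classical}
Let $A$ be a measurable matrix field with $|A|\le\Lambda_0$ and $A\xi\cdot\xi\ge|\xi|^2/\Lambda_0$. There are $\gamma_0>0$ and $s>2$, depending on $d$ and $\Lambda_0$, such that:
\begin{enumerate}
\item[(i)] if $\pt v=\mdiv(A\nabla v)$ in $Q_1$ and $\rho<1$, then $\|\nabla v\|_{L^2(Q_\rho)}+\|v\|_{C^{\gamma_0}(Q_\rho)}\le C(\rho)\|v\|_{L^2(Q_1)}$;
\item[(ii)] if $\pt v=\mdiv(A\nabla v+f)$ in $\ot$, then $\|\nabla v\|_{L^s}\le C\|f\|_{L^s}+C\|v(0,\cdot)\|_{C^1}$.
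\end{enumerate}
\end{lemma}

Part (i) is the De Giorgi--Nash--Moser estimate \cite[Ch.~III]{LSU}, and (ii) is the parabolic Meyers estimate \cite[Ch.~2]{BLP}. We also use freely the chain and product rules for bounded functions in $L^2(W^{1,2})$ with time derivative in $L^1+L^2(W^{-1,2})$. In this section a bar denotes a weak limit, in the sense of measures if necessary.

\begin{lemma}\label{dc}
Let $\pt w_n=\mdiv j_n$, where $w_n$ is uniformly bounded and $(w_n,\nabla w_n,j_n)\rightharpoonup(w,\nabla w,j)$ in $L^2(\ot)$. Suppose that $G:=\overline{|j_n|^2+|\nabla w_n|^2}\le C\,\overline{j_n\cdot\nabla w_n}$. Then $G\le C^2|\nabla w|^2$.
\end{lemma}
\begin{proof}
By the Aubin--Lions lemma, $w_n\to w$ strongly. The identity $\pt(w^2/2)=\mdiv(wj)-j\cdot\nabla w$ holds for each $n$ and for the limit. Hence $\overline{j_n\cdot\nabla w_n}=j\cdot\nabla w$. Thus $G$ is a function, and $G\le C\sqrt G\,|\nabla w|$.
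\end{proof}

Let $c_*=\frac12\min_i\operatorname{ess\,inf}(u_i^{(0)}/w^{(0)})$ and $\cC=\{c\in\R^N:\sum_ic_i=1,\ c_i\ge c_*\}$. Let $\vartheta>0$ be so small that $(u^{(0)}+\vartheta\beta)/w^{(0)}\in\cC$. Two further small parameters $\theta$ and $\eta$ will appear. Constants $C$ are independent of $\vartheta,\theta,\eta$, while constants $M$ may depend on them. Neither depends on the viscosity $\ve$.

\begin{theorem}\label{approx}
For all small $\theta>0$ and $\ve>0$ there are $w,z\in L^2(0,T;W^{1,2}(\Omega))$, with values in $[w_-,w_+]$ and $\cC$ respectively, and $j,r\in L^2(\ot)$, such that
\begin{gather}
\pt w=\mdiv j,\qquad \pt(wz)=\mdiv(z\otimes j+R),\qquad R=r+\ve\nabla z,\label{a1}\\
\sigma(z)j+\sigma(r)=\nabla\Phi(w),\qquad |r|\le C\theta|\nabla w|.\label{a2}
\end{gather}
The initial value of $(w,wz)$ is a mollification of $(w^{(0)},u^{(0)}+\vartheta\beta)$ at scale $\ve$. Moreover, put
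\[
\cE=1+|\nabla w|^2+|\nabla w||\nabla z|+\ve|\nabla z|^2 .
\]
If $\psi\in C^2(\R^N)$ and $D^2\psi\ge mI$ on $\cC$ with $m\geq 0$ continuous, then
\begin{equation}\label{a3}
\pt\big(w\psi(z)\big)-\mdiv\big(\psi(z)j+D\psi(z)R\big)+m(z)\Big(\frac{\cE}{M}-M(1+|\nabla w|^2)\Big)\le0 .
\end{equation}
\end{theorem}

By \eqref{a2}, we can write
\begin{equation}\label{A}
j=A\nabla w,\qquad \Big|A-\frac{\Phi'(w)}{\sigma(z)}I\Big|\le C\theta .
\end{equation}
So $w$ solves a uniformly parabolic equation. The energy estimate and \eqref{a3} with $\psi=|z|^2$ give $\int_{\ot}\cE\le M$.

\begin{proof}
\emph{Step 1: a delayed system.} For $h>0$ let $\hat f$ be the convolution of $f$ with a smooth probability density supported in $\{h<t<2h,\ |x|<h\}$. For $t\le0$ let $w,z$ equal their initial values, and let $j=r=0$. Take a smooth cut-off $\zeta$ which equals $1$ on $[w_-,w_+]$ and is supported in $(w_-/2,2w_+)$. With $W=(|\nabla w|+|j|)^{\wedge}$, we solve
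\begin{align*}
\pt w&=\mdiv j,& j&=\frac{\nabla\Phi(w)-\zeta(w)\sigma(\hat r)}{\sigma(\hat z)},\\
\pt(\hat wz)&=\mdiv(z\otimes\hat j+r+\ve\nabla z),& r&=\frac{\theta W\nabla z}{\sqrt{1+|\nabla z|^2}} .
\end{align*}
On each successive time interval of length $h$, the hatted quantities and $W$ are known and smooth. The first equation is then a scalar quasilinear parabolic equation \cite[Ch.~V]{LSU}, and $w_-/2\le w\le2w_+$ by comparison. The second has a strongly monotone principal part \cite[Ch.~2]{Li}. Since $\pt\hat w=\mdiv\hat j$, its solution satisfies
\begin{equation}\label{chain}
\pt\big(\hat w\psi(z)\big)-\mdiv\big(\psi(z)\hat j+D\psi(z)R\big)+D^2\psi(z)(\nabla z,R)=0 .
\end{equation}
As $R$ is a positive multiple of $\nabla z$, the last term is at least $m(z)\big(\theta W(|\nabla z|-1)+\ve|\nabla z|^2\big)$. Taking for $\psi$ smooth convex approximations of $\dist(\cdot,\cC)^2$, we find $z\in\cC$. Taking $\psi=|z|^2$, we bound $\ve\|\nabla z\|_2^2$.

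\emph{Step 2: the limit $h\to0$.} We have $|r|\le\theta W$. For small $\theta$, Lemma \ref{classical}(ii) therefore bounds $\nabla w_h$, $j_h$ and $W_h$ in $L^s$, uniformly in $h$. In particular, $W_h^2$ and $W_h|\nabla z_h|$ are equi-integrable. Along a subsequence, $w_h$ and $z_h$ converge a.e., and $\nabla w_h,\nabla z_h,j_h,r_h$ converge weakly in $L^2$. This gives \eqref{a1}, and the first relation in \eqref{a2} with $\zeta(w)\sigma(r)$ in place of $\sigma(r)$.

By Jensen's inequality,
\[
\overline{|\hat r_h|^2}\le\theta^2\,\overline{W_h^2}\le2\theta^2\,\overline{|j_h|^2+|\nabla w_h|^2}.
\]
Thus Lemma \ref{dc} applies for small $\theta$. It gives $\overline{W_h^2}\le C|\nabla w|^2$, and so $|r|\le C\theta|\nabla w|$. Now \eqref{A} holds, the maximum principle yields $w_-\le w\le w_+$, and $\zeta(w)=1$.

\emph{Step 3: the dissipation.} Let $D=\overline{W_h|\nabla z_h|}$. The products $\nabla\hat w_h\wedge\nabla z_{h,i}$ converge to $\nabla w\wedge\nabla z_i$ as distributions, so $|\nabla w\wedge\nabla z_i|\le CD$. Next, the identity
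\[
\pt z-\mdiv\frac{R}{w}=\frac{j\cdot\nabla z}{w}+\frac{R\nabla w}{w^2}
\]
holds in the limit, and it holds for each $h$ with $\hat w_h,\hat j_h$ in place of $w,j$. The left-hand sides converge as distributions. Hence
\[
|j\cdot\nabla z|\le CD+C|\nabla w|^2+C\ve|\nabla w||\nabla z|.
\]
By \eqref{A}, these two bounds give $|\nabla w||\nabla z|\le CD+C|\nabla w|^2$ for small $\ve$. Passing to the limit in \eqref{chain}, we obtain \eqref{a3}.
\end{proof}

\section{Partial regularity}

Put $u=wz-\vartheta\beta$ and $F=z\otimes j+r$. Along a sequence $\ve\to0$ we have $(u,F)\rightharpoonup(\bar u,\bar F)$ in $L^2$, and $w\to\bar w$ locally uniformly by Lemma \ref{classical}(i). We may assume that $\cE$ converges to a finite measure $\mathfrak e$ and that $z$ generates a Young measure $\{\nu_y\}$. Since $\ve\nabla z\to0$ in $L^2$, the pair $(\bar u,\bar F)$ solves \eqref{lin}. We put $\bar j=\sum_i\bar F_i$. By Lemma \ref{dc},
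\begin{equation}\label{stag}
\bar F=0\quad\mbox{a.e. on }\{\nabla\bar w=0\}.
\end{equation}
We now study the set $\{\nabla\bar w\ne0\}$. Fix $\alpha=1/(20d)$.

The first lemma concerns a solution of $\pt v=\mdiv(A\nabla v)$ in $Q_1$, with $A$ as in Lemma \ref{classical}. We call a bounded function $H$ with $\nabla H\in L^2(Q_1)$ \emph{$\delta$-slow} if
\[
\pt H=f+\mdiv g,\qquad \|f\|_{1}+\|g\|_{2}+\big\||\nabla H||\nabla v|\big\|_{1}\le\delta .
\]

\begin{lemma}\label{flat}
There is $\kappa\in(0,1/10)$ such that for each sufficiently small $\delta_0>0$ there is $\delta>0$ with the following property. Suppose that $|v-x_1|\le\delta_0$ in $Q_1$. Let $\varsigma$ be $\delta$-slow, with $\Lambda_0^{-1}\le\varsigma\le\Lambda_0$ and $\|\varsigma A-I\|_{L^1(Q_1)}\le\delta$.
\begin{enumerate}
\item[(a)] There is an affine function $l(x)$ with $\kappa^\alpha\le|\nabla l|\le\kappa^{-\alpha}$ and $|v-l|\le\delta_0\kappa|\nabla l|$ in $Q_\kappa$.
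\item[(b)] Suppose also that $|\varsigma A-I|\le\delta$ a.e. Let $0\le h\le1$, let $h$ and $h\varsigma$ be $\delta$-slow, and let $h$ vanish on at least half of $Q_{1/2}$. Then $\fint_{Q_{1/2}}h\le\kappa^{d+2}/(4N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tilde v=v-x_1$. For every slow $H$,
\begin{equation}\label{prod}
\pt(H\tilde v)=\mdiv(HA\nabla v)-A\nabla v\cdot\nabla H+\tilde v\,\pt H .
\end{equation}

(a) Consider a sequence of such data with $\delta\to0$. By Lemma \ref{classical}(i), a subsequence of $\tilde v$ converges locally uniformly, while $\varsigma$ converges weakly$^*$. By \eqref{prod}, the limits satisfy $\pt\varsigma=0$ and $\varsigma\pt\tilde v=\Delta\tilde v$.

The coefficient does not depend on $t$, so energy estimates bound every time derivative of $\tilde v$ in $L^2_{\rm loc}$ by a multiple of $\delta_0$. Elliptic regularity for $\Delta\pt^n\tilde v=\varsigma\pt^{n+1}\tilde v$ then gives
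\[
|\pt\tilde v|+\|\tilde v(t,\cdot)\|_{C^{1,1/2}}\le C\delta_0\quad\mbox{in }Q_{1/2}.
\]
Hence the limit $v$ differs by at most $C\delta_0\kappa^{3/2}$ in $Q_\kappa$ from an affine function $l$ with $|\nabla l-e_1|\le C\delta_0$. Choose $\kappa$ with $C\kappa^{1/2}\le1/4$, and then $\delta_0$ small. Assertion (a) follows by contradiction.

(b) We may assume $\delta\le\delta_0$. Test the identity
\[
\pt(\varsigma\tilde v^2/2)=\varsigma\tilde v\mdiv(A\nabla v)+\tfrac12\tilde v^2\pt\varsigma
\]
with a cut-off $\chi$. Since $\nabla v$ is locally bounded in $L^2$, we get $\int\chi\,\varsigma A\nabla v\cdot\nabla\tilde v\le C\delta_0$. The left side equals $\int\chi|\nabla\tilde v|^2+O(\delta_0)$. Therefore $\|\nabla\tilde v\|_{L^2(Q_{1/2})}\le C\sqrt{\delta_0}$.

For $i\ge2$ we have
\[
\partial_ih=\partial_ih\,\partial_1v-\partial_1h\,\partial_iv-\partial_i(h\partial_1\tilde v)+\partial_1(h\partial_i\tilde v).
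\]
We also have
\[
\partial_1h=\mdiv(h\varsigma A\nabla v)+\mdiv\big(h(e_1-\varsigma A\nabla v)\big),
\]
and the first term on the right is given by \eqref{prod} with $H=h\varsigma$. Thus every first derivative of $h$ in $(t,x)$ has the form $f+\Div g$, where $\Div$ is the space-time divergence and $\|f\|_1+\|g\|_2\le C\sqrt{\delta_0}$ on $Q_{1/2}$.

Every bounded function of mean zero on $Q_{1/2}$ is the space-time divergence of a field in $W^{1,d+2}_0\subset L^\infty$, with a linear bound \cite[Theorem III.3.1]{Ga}. By duality, the mean oscillation of $h$ on $Q_{1/2}$ is at most $C\sqrt{\delta_0}$. Since $h$ vanishes on half of the cylinder, (b) follows for small $\delta_0$.
\end{proof}

We return to the approximate solutions. Call $Q_\rho(y)$ \emph{flat with slope $\lambda$} if $\rho\le\rho_0$, $\rho^\alpha\le\lambda\le\rho^{-\alpha}$, and
\[
|w-l|\le\delta_0\rho\lambda\quad\mbox{in }Q_\rho(y)
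\]
for an affine function $l(x)$ with $|\nabla l|=\lambda$. Here $\rho_0$ is a small constant. On a flat cylinder,
\begin{equation}\label{cacc}
\operatorname*{osc}_{Q_\rho(y)}w\le4\rho\lambda,\qquad\fint_{Q_{\rho/2}(y)}|\nabla w|^2\le C\lambda^2 .
\end{equation}
Given $z_0\in\cC$, we write $E_\tau=\{|z-z_0|>\tau\}$. The \emph{density} of a set in $Q$ is the fraction of $Q$ which it occupies.

\begin{lemma}\label{prop}
There is $\delta_1\in(0,1/2)$ such that the following holds when $\theta,\eta,\rho_0$ are sufficiently small. Let $Q=Q_\rho(y)$ be flat with slope $\lambda$.
\begin{enumerate}
\item[(a)] If $E_\eta$ has density at most $\delta_1$ in $Q$, then $Q_{\kappa\rho}(y)$ is flat.
\item[(b)] Let $L\ge1/\eta$, and let $E$ be either $\ot$ or a set $E_\tau$ with $\tau\le\eta$. Suppose that
\begin{equation}\label{small}
L^2\rho\fint_Q1_E\,\cE\le\delta_1\lambda .
\end{equation}
Then $Q_{\kappa\rho}(y)$ is flat. Moreover, let $h:\R^N\to[0,1]$ satisfy $|Dh|\le L$ and $|D^2h|\le L^2$. If $E=E_\tau$, let $h$ vanish for $|z-z_0|\le\tau$. If $h(z)$ vanishes on half of $Q_{\rho/2}(y)$, then its mean there is at most $\kappa^{d+2}/(4N)$.
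\end{enumerate}
\end{lemma}
\begin{proof}
Rescale $Q$ to $Q_1$, rotate, and let $v=(w-\mbox{const})/(\rho\lambda)$. For (a), apply Lemma \ref{flat}(a) with the constant $\varsigma=\sigma(z_0)/\Phi'(w(y))$, using \eqref{A} and \eqref{cacc}.

For (b), take
\[
\varsigma=\frac{\sigma(z_0)+\chi(|z-z_0|/\eta)\,\sigma(z-z_0)}{\Phi'(w(y))},
\]
where $\chi$ increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. Then $|\varsigma A-I|\le C(\theta+\eta+\rho^{1-\alpha})\le\delta$. Each of $\varsigma$, $h$ and $h\varsigma$ is a function $H(z)$ with $|DH|\le CL1_E$ and $|D^2H|\le CL^21_E$. By \eqref{a1},
\[
\pt H=\mdiv\frac{DH\,R}{w}+\frac{j\cdot\nabla H-D^2H(\nabla z,R)}{w}+\frac{DH\,R\,\nabla w}{w^2}.
\]
After rescaling, we thus have
\[
\|f\|_1+\|g\|_2^2\le CL^2\rho^2\fint_Q1_E\cE,\qquad \big\||\nabla H||\nabla v|\big\|_1\le\frac{CL\rho}{\lambda}\fint_Q1_E\cE .
\]
Since $\rho\lambda\le1$, condition \eqref{small} makes $H$ $\delta$-slow, and Lemma \ref{flat} applies.
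\end{proof}

The next lemma takes the place of a Sobolev inequality for the degenerate weight $|\nabla w|$.

\begin{lemma}\label{cover}
Let $0<\tau<\tau'\le\min(2\tau,\eta)$ and let $Y$ be measurable. Suppose that for every $y\in Y$ the cylinders $Q_{\rho/\kappa}(y)$ and $Q_\rho(y)$ are flat, and that $E_\tau$ has density at most $1/2$ in $Q_{\rho/2}(y)$. Then, with $Y^\rho=\bigcup_{y\in Y}Q_\rho(y)$,
\[
\int_{Y\cap E_{\tau'}}(1+|\nabla w|^2)\le\frac{C\rho^{1-5\alpha}}{(\tau'-\tau)^2}\int_{Y^\rho\cap E_\tau}\cE .
\]
\end{lemma}
\begin{proof}
Put $\rho_n=\kappa^n\rho$ and $\tau_n=\tau'-(\tau'-\tau)\kappa^{\alpha n}$. Let $h_n(z)$ equal $0$ for $|z-z_0|\le\tau_n$ and $1$ for $|z-z_0|\ge\tau_{n+1}$. It can be chosen to satisfy the bounds in Lemma \ref{prop}(b) with $L=L_n=C(\tau'-\tau)^{-1}\rho_n^{-\alpha}$.

Fix $y\in Y$. Suppose that $Q_{\rho_n}(y)$ is flat and that $E_{\tau_n}$ has density at most $1/2$ in $Q_{\rho_n/2}(y)$. If \eqref{small} holds on $Q_{\rho_n}(y)$ with $E=E_\tau$ and $L=L_n$, then Lemma \ref{prop}(b) gives the same two properties for $n+1$. If this continues for all $n$, then $y$ is not a density point of $E_{\tau'}$.

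For a.e. $y\in Y\cap E_{\tau'}$ there is therefore a first $n$ at which \eqref{small} fails. Then
\[
\rho_n^{d+1+3\alpha}\le\frac{C}{(\tau'-\tau)^{2}}\int_{Q_{\rho_n}(y)\cap E_\tau}\cE .
\]
Since $Q_{\rho_n/\kappa}(y)$ is flat, \eqref{cacc} gives
\[
\int_{Q_{5\rho_n}(y)}(1+|\nabla w|^2)\le C\rho_n^{d+2-2\alpha}\le\frac{C\rho^{1-5\alpha}}{(\tau'-\tau)^2}\int_{Q_{\rho_n}(y)\cap E_\tau}\cE .
\]
Vitali's covering lemma finishes the proof.
\end{proof}

For a.e. $y_0=(t_0,x_0)$ we have
\begin{equation}\label{diff}
\sup_{Q_\rho(y_0)}\big|\bar w-\bar w(y_0)-\nabla\bar w(y_0)\cdot(x-x_0)\big|=o(\rho).
\end{equation}
Indeed, at a parabolic Lebesgue point of $\nabla\bar w$ and $\bar j$, the parabolic Poincar\'e inequality gives the corresponding statement in the mean square. The H\"older estimate of Lemma \ref{classical}(i) is inherited by $\bar w$, and it makes the convergence of the blow-ups uniform.

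\begin{lemma}\label{dirac}
For a.e. $y_0$ with $\nabla\bar w(y_0)\ne0$, the measure $\nu_{y_0}$ is a Dirac mass.
\end{lemma}
\begin{proof}
Let $y_0$ be a parabolic Lebesgue point of $\nu$ at which \eqref{diff} holds and $\mathfrak e(Q_\rho(y_0))=O(\rho^{d+2})$. Fix $\tau\le\eta/2$. Take $\rho$ small, and then $\ve$ small. By \eqref{diff}, the cylinder $Q_{4\rho}(y_0)$ is flat with slope $|\nabla\bar w(y_0)|$. So are $Q_\rho(y)$ and $Q_{\rho/\kappa}(y)$ for all $y\in Q_\rho(y_0)$. Also, \eqref{small} holds on $Q_{4\rho}(y_0)$ with $E=\ot$ and $L=C/\tau$.

Let $m_i$ be a median of $z_i$ on $Q_{2\rho}(y_0)$. Apply Lemma \ref{prop}(b) to the $2N$ functions which increase from $0$ to $1$ as $\pm(z_i-m_i)$ increases from $0$ to $\tau/(2N)$. We find that $|z-m|\le\tau/2$ outside a set of density at most $\kappa^{d+2}/2$ in $Q_{2\rho}(y_0)$.

Choose $z_0\in\cC$ with $|z_0-m|\le\tau/2$. Lemma \ref{cover}, with $Y=Q_\rho(y_0)$ and $\tau'=2\tau$, shows that $E_{2\tau}$ has density $O(\tau^{-2}\rho^{1-5\alpha})$ in $Q_\rho(y_0)$. Let $\ve\to0$ and then $\rho\to0$. It follows that $\nu_{y_0}$ is supported in a ball of radius $2\tau$, and $\tau$ was arbitrary.
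\end{proof}

\begin{proposition}\label{reg}
Let $\theta$ and $\eta$ be sufficiently small. For a.e. $y_0$ with $\nabla\bar w(y_0)\neq0$ there are a neighborhood $K$ of $y_0$, a point $z_0\in\cC$ and $\ell_0>0$ with the following properties. First,
\begin{equation}\label{r1}
|\bar u+\vartheta\beta-\bar wz_0|\le C\eta\quad\mbox{a.e. in }K.
\end{equation}
Second, every cylinder $Q_\rho(y)\subset K$ with $\rho=\kappa^n\ell_0$ is flat for $\bar w$, with a slope $\lambda$ for which
\begin{equation}\label{r2}
\fint_{Q_{\rho/2}(y)}|\bar F|\le C\lambda,\qquad\fint_{Q_{\rho/2}(y)}|\bar F-z_0\otimes\bar j|\le C(\theta+\eta)\lambda .
\end{equation}
\end{proposition}
\begin{proof}
Put $K_\rho=(t_0-\rho,t_0+\rho)\times B_\rho(x_0)$. We may assume that \eqref{diff} holds, that $\nu_{y_0}=\delta_{z_0}$, that $y_0$ is a Lebesgue point of $\nu$ for the boxes $K_\rho$, and that $\mathfrak e(K_\rho)=O(\rho^{d+1})$. Constants $M$ may now depend on $y_0$.

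\emph{Step 1: a Caccioppoli inequality.} Let $\eta/4\le\tau<\tau'\le\eta$ and $\rho<\rho'\le1$. In \eqref{a3} take
\[
\psi=(|z-z_0|-\tau)_+^3,\qquad m=C^{-1}(|z-z_0|-\tau)_+^2 ,
\]
and test with the square of a cut-off. As $|D\psi|\le Cm$, the viscous flux is absorbed by Young's inequality. Writing $E(t)$ for the time slice of a set $E$, we obtain
\begin{multline}\label{C}
\sup_{|t-t_0|<\rho}|E_{\tau'}(t)\cap B_\rho(x_0)|+\int_{E_{\tau'}\cap K_\rho}\cE\\
\le\frac{M}{(\tau'-\tau)^3}\int_{E_\tau\cap K_{\rho'}}\Big(\frac{1+|\nabla w|}{\rho'-\rho}+\frac{\ve}{(\rho'-\rho)^2}+|\nabla w|^2\Big).
\end{multline}
Take $\tau=\eta/4$, $\tau'=\eta/2$ and $\rho'=2\rho$. The choice of $y_0$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{slices}
\lim_{\rho\to0}\ \limsup_{\ve\to0}\ \rho^{-d}\sup_{|t-t_0|<\rho}|E_{\eta/2}(t)\cap B_\rho(x_0)|=0 .
\end{equation}

\emph{Step 2: the first gain.} Fix $\ell_0$ small, and call the numbers $\kappa^n\ell_0$ \emph{scales}. Let $\ell\le\ell_0^2/3$ be a scale, to be chosen, and then let $\ve\le\ell$ be small.

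By \eqref{diff}, $Q_{\ell_0}(y)$ is flat for every $y\in K_{3\ell}$. For scales $\rho\ge\ell$ we have $Q_\rho(y)\subset K_{4\rho}$. So by \eqref{slices}, the set $E_{\eta/2}$ has density at most $\delta_1$ in $Q_\rho(y)$ and in $Q_{\rho/2}(y)$. By Lemma \ref{prop}(a), $Q_\rho(y)$ is flat for all scales $\rho\ge\kappa\ell$.

For $n\ge0$ put $k_n=\eta(1-2^{-n-2})$, $r_n=\ell(1+2^{-n})$, and
\[
Z_n=\ell^{-d-1}\int_{E_{k_n}\cap K_{r_n}}(1+|\nabla w|^2).
\]
Apply Lemma \ref{cover} with $Y=K_{2\ell}$, $\rho=\ell$, $\tau=\eta/2$ and $\tau'=k_0$. Since $\int_{K_{3\ell}}\cE\le M\ell^{d+1}$, we get $Z_0\le M\ell^{1-5\alpha}\le\ell^{1-6\alpha}$.

\emph{Step 3: iteration.} We claim that $Z_n\le\ell^{1-6\alpha}B^{-n}$ for a large constant $B$. Assume this up to the index $n$. Let $\tau=(k_n+k_{n+1})/2$ and $r=(r_n+r_{n+1})/2$. By \eqref{C},
\begin{equation}\label{step}
\sup_{|t-t_0|<r}|E_\tau(t)\cap B_r(x_0)|+\int_{E_\tau\cap K_r}\cE\le M^{n+1}\ell^dZ_n .
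\end{equation}
Let $s_n$ be the least scale with
\[
s_n^d\ge M_1^{n+1}\ell^{d+1-6\alpha}B^{-n},
\]
where $M_1$ is a fixed large multiple of $M$. If $B$ is large and $\ell$ is small, then $s_n\le2^{-n-3}\ell$ for all $n$.

Let $y\in K_{r_{n+1}}$ and $s_n\le\rho\le2^{-n-2}\ell$. Then $Q_\rho(y)\subset K_r$. By \eqref{step}, $E_\tau$ has density at most $\delta_1$ in $Q_\rho(y)$ and in $Q_{\rho/2}(y)$. Flatness is known down to the scale $s_{n-1}$ from the previous step, or down to $\kappa\ell$ if $n=0$. Lemma \ref{prop}(a) extends it down to $s_n$.

Lemma \ref{cover} and \eqref{step} now give, with some $M_2$ independent of $n$, $B$ and $\ell$,
\[
Z_{n+1}\le M_2^{n+1}\,\ell^{-5\alpha}\big(\ell^{1-6\alpha}B^{-n}\big)^{(1-5\alpha)/d}Z_n .
\]
We have $(1-6\alpha)(1-5\alpha)/d>5\alpha$. Choose $B$ with $B^{(1-5\alpha)/d}\ge M_2$, and then choose $\ell$ small. The factor in front of $Z_n$ is then at most $1/B$, which proves the claim.

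Thus, for all small $\ve$, we have $|z-z_0|\le\eta$ a.e. in $K=K_\ell$, and $Q_\rho(y)$ is flat for every $y\in K$ and every scale $\rho$. In $K$ we also have $|F|\le C|\nabla w|$ and $|F-z_0\otimes j|\le C(\theta+\eta)|\nabla w|$. Use \eqref{cacc} and let $\ve\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We divide the proof into three lemmas. They describe the admissible states, produce a subsolution, and show how to improve it.

A \emph{state} is a pair $(c,F)\in\R^N\times\R^{N\times d}$ with $\sum_ic_i=1$. We write $j=\sum_iF_i$ and $f=F-c\otimes j$. With $e_1,\dots,e_N$ now denoting the vertices of the simplex, put
\[
\cQ(c,F)=|f|+|j|\min_i|c-e_i| .
\]
If $\cQ=0$, then either $F=0$, or $c=e_i$ and $F=e_i\otimes j$ for some $i$. In both cases
\begin{equation}\label{exact}
F_i=\mu_ic_i\,\sigma(F)\quad\mbox{for all }i.
\end{equation}

Let $\Lambda$ be the set of $(\dot c,\dot F)\in\R_0^N\times\R^{N\times d}$ for which there are $\tau\ne0$ and $\xi\ne0$ with
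\[
\dot F\xi=\tau\dot c,\qquad\sigma(\dot F)\in\R\xi .
\]
For a set $\cW$ of states, let $\cW^0=\cW$. Let $\cW^{n+1}$ be the union of all segments with a direction in $\Lambda$ and endpoints in $\cW^n$. Put $\cW^\infty=\bigcup_n\cW^n$. If $\cW$ is open, then so is each $\cW^n$, since segments can be translated.

Let $\cV$ be the open set of states for which there is $a\in(0,a_0)$ with
\begin{equation}\label{V}
\min_ic_i>C_1\sqrt a,\qquad|f-a\,\beta\otimes j|<a_1a|j| .
\end{equation}
Put $\cU=\cV^\infty$.

\begin{lemma}\label{geo}
The constants $a_0,a_1,C_1$ can be chosen, depending only on $d$, the $\mu_i$ and the $b_k$, so that for every $\epsilon>0$
\[
\cU=\cW^\infty,\qquad\mbox{where }\cW=\cV\cap\{\cQ<\epsilon|j|\}.
\]
Every state in $\cU$ satisfies $c_i>0$ and $|F|^2<C\sigma(F)\cdot j$.
\end{lemma}
\begin{proof}
Let $\omega\in\R^d$ be a unit vector with $0<j\cdot\omega<|j|$. Put
\[
\dot j=\frac{|\sigma(b_k)|}{\sigma(c)}(j\cdot\omega)\,\omega,\qquad\dot c=b_k,\qquad\dot F=b_k\otimes j+c\otimes\dot j .
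\]
With $\xi=j-(j\cdot\omega)\omega$ we have $\dot F\xi=|\xi|^2\dot c$ and $\sigma(\dot F)=\sigma(b_k)\xi$. Hence $(\dot c,\dot F)\in\Lambda$. At both points $(c,F)\pm s(\dot c,\dot F)$, the value of $f$ is
\[
f-s^2\,b_k\otimes\dot j .
\]
So a single splitting subtracts any prescribed small positive multiple of $b_k\otimes\omega$ from $f$.

Consider a state satisfying \eqref{V}. By homogeneity we may take $|j|=1$. Choose an orthonormal basis $\omega_1,\dots,\omega_d$ with $j=d^{-1/2}\sum_l\omega_l$. The tensors $b_k\otimes\omega_l$ form a basis of $\R_0^N\otimes\R^d$, and their sum is $\sqrt d\,\beta\otimes j$. If $a_1$ is small, then
\[
f-\tfrac a2\,\beta\otimes j=\sum_{k,l}a_{kl}\,b_k\otimes\omega_l,\qquad0<a_{kl}<a .
\]
Remove these terms one after another by $(N-1)d$ rounds of splitting. Each round changes $c$ and $j$ by at most $C\sqrt a$. As $d\ge2$, the condition $0<j\cdot\omega_l<|j|$ persists when $a_0$ is small. The final states $(c',F')$ satisfy
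\[
|c'-c|\le C\sqrt a,\qquad|f'-\tfrac a2\beta\otimes j'|\le Ca^{3/2}.
\]
For $C_1$ large and $a_0$ small, they satisfy \eqref{V} with $a/2$ in place of $a$. By repeating this, we make $a$ as small as we wish.

Next, $(\dot c,\dot c\otimes j)\in\Lambda$ for every $\dot c\in\R^N_0$, with $\xi=j$. These directions leave $j$ and $f$ unchanged. We use them to split $c$ into the vertices of a simplex $\{c_i\ge a'\}$, where $C_1\sqrt a<a'<\min(\min_ic_i,2C_1\sqrt a)$. The resulting states lie in $\cV$ and have $\cQ\le C\sqrt a\,|j|$. This proves $\cV\subset\cW^\infty$, and hence the first assertion.

The last two inequalities hold on $\cV$. For a direction in $\Lambda$ we have $\sum_i\dot F_i\cdot\xi=0$, and so $\sigma(\dot F)\cdot\sum_i\dot F_i=0$. Thus $|F|^2-C\sigma(F)\cdot j$ is convex along such directions, and both inequalities extend to $\cU$.
\end{proof}

\begin{definition}
A \emph{subsolution} is a solution $(u,F)\in L^\infty\times L^2$ of \eqref{lin} for which there are an open set $\cO\subset\ot$ and a \emph{margin} $m>0$ such that:
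\begin{enumerate}
\item[(S1)] $u_i\ge m$ a.e., and $F=0$ a.e. outside $\cO$;
\item[(S2)] in $\cO$, the function $w$ is smooth and $u,F$ are continuous;
\item[(S3)] in $\cO$, $(u/w+c',F)\in\cU$ for all $c'\in\R^N_0$ with $|c'|\le m$.
\end{enumerate}
\end{definition}

Every subsolution has $|F|^2\le C\nabla\Phi(w)\cdot j$. The maximum principle and the energy identity for $\pt w=\mdiv j$ therefore give
\begin{equation}\label{bounds}
w_-\le w\le w_+,\qquad\|F\|_{L^2(\ot)}\le C .
\end{equation}

The two remaining lemmas use the same way of modifying a solution $(u,F)$ of \eqref{lin}. Fix $b,e\in\R^N$ with $\sum_ib_i=0=\sigma(e)$ and $\sigma(b)=1=\sum_ie_i$; here subscripts denote components. Put $P=\Phi(w)$ and $X_i=(u_i,-F_i)$, so that $\Div X_i=0$. Take antisymmetric space-time matrix fields $\Theta_i$, a scalar $V$ and a spatial vector field $\Gamma$, all vanishing outside a ball in $\ot$. Define
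\[
(\hat u_i,-\hat F_i)=X_i+\Div\Theta_i,\qquad\hat w=\sum_i\hat u_i,\qquad\hat P=P+\pt V,\qquad\pi=\Phi(\hat w+\mdiv\Gamma)-\hat P,
\]
and
\begin{equation}\label{mod}
\begin{aligned}
u'&=\hat u+\big(\sigma(u)+\Delta V-\sigma(\hat u)\big)b+(\mdiv\Gamma)\,e+\Big(\int_0^t\Delta\pi\,dt'\Big)b,\\
F'&=\hat F+b\otimes\big(\nabla\hat P-\sigma(\hat F)\big)+e\otimes\pt\Gamma+b\otimes\nabla\pi .
\end{aligned}
\end{equation}
Since $\pt\sigma(u)=\Delta P$, the pair $(u',F')$ again solves \eqref{lin}, with $w'=\hat w+\mdiv\Gamma$. Outside the ball, the only change is the last term of $u'$. We call it the \emph{residue}. It does not affect $w$, and it will be absorbed by the margin.

We choose $\Gamma$ as follows. Let $G^r$ be a radial mollifier on $\R^d$ of radius $r$. By Newton's theorem there is a field $\gamma^r$, supported in $B_r$, with $\|\gamma^r\|_1\le Cr$ and such that
\begin{equation}\label{dec}
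g=\mdiv(\gamma^r*g)+G^r*g\quad\mbox{for all }g.
\end{equation}
We use this to write the discrepancy $g=\Phi^{-1}(\hat P)-\hat w$ as $\mdiv\Gamma+g'$. Then $\pi=\Phi(\Phi^{-1}(\hat P)-g')-\hat P$. For $|g'|+|\nabla g'|\le1$ it follows that
\begin{equation}\label{pi}
|\nabla\pi|+|\Delta\pi|\le C\Big(|\nabla^2g'|+|\nabla g'|(1+|\nabla\hat P|)+|g'|\big(1+|\nabla\hat P|^2+|\nabla^2\hat P|\big)\Big).
\end{equation}

\begin{lemma}\label{sub}
A subsolution exists.
\end{lemma}
\begin{proof}
Fix $\vartheta$ so small that for all $z_0\in\cC$ and $w\in[w_-/2,2w_+]$, the number $a=\vartheta/w$ and the point $c=z_0-a\beta$ satisfy $a<a_0$ and $\min_ic_i>2C_1\sqrt a$. Then take $\theta$ and $\eta$ much smaller than $\vartheta$, and small enough for Proposition \ref{reg}. We drop the bars from $(\bar u,\bar F)$.

By Vitali's theorem, there are countably many disjoint open Euclidean balls which cover almost all of $\{\nabla w\neq0\}$, each with its closure in one of the sets $K$ of Proposition \ref{reg}. Let $\cO$ be their union. We regularize in each ball $B$, with a radius which tends to zero at $\partial B$.

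\emph{Step 1: the potentials.} Put $\ell_n=\kappa^n\ell_0$ and $d_n=\ell_n^{1/10}$. Let $S_n$ be convolution with the probability density $I_n(t)G_n(x)$, where $G_n=G^{\ell_n/2}$ and $I_n$ is a mollifier of radius $\ell_n^2/4$. Write
\[
I_n-I_{n+1}=J_n',\qquad G_n-G_{n+1}=\Delta Y_n ,
\]
with $J_n$ and $Y_n$ compactly supported. The kernel of $D_n=S_n-S_{n+1}$ is then $\Div k_n$, where
\[
k_n=(J_nG_n,\ I_{n+1}\nabla Y_n).
\]
The time component of $k_n$ has $L^1$ norm $O(\ell_n^2)$. Its space components have $L^1$ norm $O(\ell_n)$ and mean zero. For $X=X_i$ put
\[
\Theta_n^{ab}=k_n^b*X^a-k_n^a*X^b,\qquad V_n=(I_{n+1}Y_n)*\sigma(u)+(J_nG_n)*P .
\]
Then $\Div\Theta_n=D_nX$, $\Delta V_n=D_n\sigma(u)$ and $\pt V_n=D_nP$.

Let $\chi_n$ be a cut-off which equals $1$ where $\dist(\cdot,B^c)\ge d_n$ and $0$ where $\dist(\cdot,B^c)\le d_{n+1}$, with derivatives of order $i$ bounded by $Cd_n^{-i}$. For a large $n_0$ set
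\[
\Theta=\sum_{n\ge n_0}\chi_n\Theta_n,\qquad V=\sum_{n\ge n_0}\chi_nV_n,\qquad\cR=\mathrm{Id}+\sum_{n\ge n_0}\chi_nD_n .
\]
Divide $B$ into the shells $B_n=\{d_{n+1}<\dist(\cdot,B^c)\le d_n\}$ for $n>n_0$, and the core $B_{n_0}=\{\dist(\cdot,B^c)>d_{n_0+1}\}$. On $B_n$ we have $\cR=\chi_nS_n+(1-\chi_n)S_{n+1}$. In particular $\hat u,\hat F,\hat P$ are smooth in $B$.

\emph{Step 2: estimates.} Let $y\in B_n$ and $\ell=\ell_n$, and let $\lambda\in[\ell^\alpha,\ell^{-\alpha}]$ be the slope of $Q_\ell(y)$. Recall that $\alpha\le1/40$. By \eqref{r2} and flatness,
\[
|\Theta_n|\le C\ell(1+\lambda),\qquad|\nabla^iV_n|\le C\ell^{2-i},\qquad|\pt V_n|\le C\ell\lambda .
\]
Hence $\hat u$, $\hat F$, $\sigma(u)+\Delta V$ and $\nabla\hat P$ differ by $O(\ell^{4/5})$ from $\cR u$, $\cR F$, $\cR\sigma(u)$ and $\cR\nabla P$, respectively. Also $|\nabla^2\hat P|\le C\ell^{-11/10}$.

To estimate $g$, we note three facts.
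\begin{itemize}
\item Since $\operatorname{osc}_{Q_\ell(y)}w\le4\ell\lambda$, Taylor's formula gives $\Phi^{-1}(\cR P)-\cR w=O(\ell^2\lambda^2)$, with time derivative $O(\lambda^2)$.
\item Since the space components of $k_n$ have mean zero, $\hat w-\cR w=O(\ell^2\lambda/d_n)$, with time derivative $O(\lambda/d_n)$.
\item We have $\hat P-\cR P=V_n\pt\chi_n=O(\ell^2/d_n)$, with time derivative $O(1)$.
\end{itemize}
Together they give $|g|\le C\ell^{9/5}$ and $|\pt g|\le C\ell^{-1/5}$.

Write $g=\sum_n(\chi_n-\chi_{n-1})g$, with $\chi_{n_0-1}$ replaced by $0$. Apply \eqref{dec} to the $n$-th term with $r=\ell_n^{1/2}$, which is much smaller than $d_n$. Summing, we obtain $\Gamma$ and $g'$ such that, on $B_n$,
\[
|\mdiv\Gamma|\le C\ell^{9/5},\qquad|\pt\Gamma|\le C\ell^{3/10},\qquad|\nabla^ig'|\le C\ell^{9/5-i/2}\quad(i\le2).
\]
By \eqref{pi}, $|\nabla\pi|+|\Delta\pi|\le C\ell^{1/2}$. So the residue is continuous, and it is arbitrarily small for large $n_0$. In addition, $F'-\cR F=O(\ell^{3/10})$, which is much smaller than $\eta\lambda$.

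Flatness gives $|\cR\nabla P|\ge\lambda/C$, provided $\delta_0$ was chosen small. Since $\cR$ is an average, \eqref{r1} and \eqref{r2} now yield $|j'|\ge\lambda/C$ and
\begin{equation}\label{near}
|u'+\vartheta\beta-w'z_0|\le C\eta,\qquad|F'-z_0\otimes j'|\le C(\theta+\eta)|j'|\qquad\mbox{in }B.
\end{equation}
Moreover $|F'|\le C\lambda\le CS_n|\nabla w|$ on $B_n$, and so $\int_B|F'|^2\le C\int_B|\nabla w|^2$. The partial sums of the differentiated series for $\Theta$ and $V$ are likewise bounded in $L^2$. Thus no singular term appears on $\partial B$, and \eqref{lin} holds across it.

\emph{Step 3: summation.} Add the modifications made in all the balls, choosing each $n_0$ so large that the supremum norms of the residues have sum at most $\eta$. The result solves \eqref{lin}, and \eqref{near} holds in every ball. It satisfies (S2), and it satisfies (S1) by \eqref{stag}. With $c=u'/w'$ and $a=\vartheta/w'$, \eqref{near} gives
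\[
|c-(z_0-a\beta)|\le C\eta,\qquad|F'-c\otimes j'-a\,\beta\otimes j'|\le C(\theta+\eta)|j'| .
\]
As $\theta,\eta\ll\vartheta$, condition \eqref{V} holds with a uniform margin. This is (S3).
\end{proof}

\begin{lemma}\label{pert}
Every subsolution is the weak $L^2$ limit of a sequence of subsolutions along which $\int_{\ot}\cQ(u/w,F)\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: one wave.} Let $y_0\in\cO$. Suppose that the state at $y_0$ lies on a segment in $\cU$ with direction $(\dot c,\dot F)\in\Lambda$, whose endpoints are reached at the parameter values $s_-\le0\le s_+$. Let $\tau,\xi$ be as in the definition of $\Lambda$. Write $\sigma(\dot F)=a\xi$ and $w_0=w(y_0)$. The vectors $\dot X_i=(w_0\dot c_i,-\dot F_i)$ are orthogonal to $\omega=(\tau/w_0,\xi)$.

Let $h$ be a smooth periodic function of mean zero with values in $[s_-,s_+]$, equal to $s_-$ or $s_+$ on most of its period. Let $h_1,h_2$ be its first two periodic primitives of mean zero. Let $\chi$ be a cut-off supported in a small ball $B\Subset\cO$ around $y_0$, equal to $1$ on most of $B$. With $\varphi=k\,\omega\cdot(t,x)$, put
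\[
\Theta_i=\frac{\chi h_1(\varphi)}{k|\omega|^2}\big(\dot X_i\otimes\omega-\omega\otimes\dot X_i\big),\qquad V=\frac{aw_0}{\tau k^2}\,\chi h_2(\varphi).
\]
Since $a|\xi|^2=\tau\sigma(\dot c)$, we have, up to $O(1/k)$,
\[
\Div\Theta_i=\chi h(\varphi)\dot X_i,\qquad\Delta V=\chi h(\varphi)\,w_0\sigma(\dot c),\qquad\nabla\pt V=\chi h(\varphi)\,\sigma(\dot F).
\]

The discrepancy has the form $g=k^{-1}h_1(\varphi)\phi+O(k^{-2})$, with $\phi\in C_c^\infty(B)$ independent of $k$, and $\pt g=O(1)$. Apply \eqref{dec} with a small fixed $r$. Then $\pt\Gamma=O(r)$ uniformly in $k$. Since $\xi\neq0$, an integration by parts shows that $g'$ and its first two spatial derivatives are $O_r(k^{-2})$. As $\nabla^2\hat P=O(k)$, \eqref{pi} shows that $\nabla\pi$ and the residue are $O_r(1/k)$. Thus
\[
(u',F')=(u,F)+\chi h(\varphi)(w_0\dot c,\dot F)+O(r)+O_r(1/k)\quad\mbox{in }B,
\]
and $(u',F')\rightharpoonup(u,F)$ as $k\to\infty$.

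Take $B$ small, then $r$ small, then $k$ large. In $B$ the new states lie in a compact subset of $\cU$ close to the segment. On most of $B$ they are close to one of its endpoints. Outside $B$, the residue is smaller than half the margin times $w_-$. Hence $(u',F')$ is a subsolution with the same set $\cO$.

\emph{Step 2: iteration.} Fix $\epsilon>0$ and let $\cW$ be as in Lemma \ref{geo}. Choose a compact set $G\subset\cO$ with $|\cO\setminus G|<\epsilon$. Its states form a compact subset of $\cU$, so they lie in some $\cW^n$.

Cover $G$, up to a set of small measure, by finitely many disjoint small balls centered in $G$. Apply Step 1 in each of them in turn, with segments whose endpoints lie in the open set $\cW^{n-1}$. Choose each residue so small that it does not disturb the other balls. We obtain a subsolution, as weakly close to the given one as we wish, whose states lie in $\cW^{n-1}$ on a compact set of measure arbitrarily close to $|G|$.

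After $n$ such rounds, the states lie in $\cW$ outside a subset of $\cO$ of measure at most $2\epsilon$. Since $\cQ\le C|F|$, \eqref{bounds} gives $\int_{\ot}\cQ\le C\sqrt\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal X$ be the weak closure in $L^2(\ot)$ of the set of subsolutions. By Lemma \ref{sub} and \eqref{bounds}, it is a nonempty compact metrizable space. The identity map from $\mathcal X$ to $L^2$ with the norm topology is a pointwise limit of finite rank projections, which are continuous on $\mathcal X$. By Baire's theorem, its points of continuity form a residual set.

Let $(u,F)$ be such a point. By Lemma \ref{pert}, it is the weak limit of subsolutions with $\int\cQ\to0$, and by continuity the convergence is strong. Hence $(u,F)$ satisfies \eqref{lin}, \eqref{bounds} and $u_i\ge0$, and $\cQ(u/w,F)=0$ a.e. By \eqref{exact},
\[
F_i=\mu_i\frac{u_i}{w}\nabla\Phi(w)=\mu_iu_i\nabla p(w).
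\]
So $u$ is a weak solution. Where $\nabla w\ne0$ we have $F\ne0$, and there $u/w$ is a vertex of the simplex.

Finally, let $w^{(0)}$ be nonconstant. A subsolution cannot have $F=0$, since $w$ would then be constant and equal to $w^{(0)}$. As $\cQ>0$ on $\cU$, every subsolution has $\int\cQ>0$. By Lemma \ref{pert}, no subsolution is isolated in $\mathcal X$, and so $\mathcal X$ has no isolated points. Its residual subsets are therefore uncountable. Since $u$ determines $F$ for a weak solution, the proof is complete.
\end{proof}

We close with a remark on the scope of the result. Replacing $u_k$ by $\beta_ku_k$ shows that Theorem \ref{main} also covers the Busenberg--Travis systems
\[
\pt u_i=\mdiv\Big(u_i\nabla\sum_k\mu_i\beta_ku_k\Big),\qquad\beta_k>0,
\]
whose interaction matrix is positive and of rank one, whenever the $\mu_i$ are not all equal.

\end{document}
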